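\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb}
\newcommand{\sect}[1]{\bigskip\begin{center}\textsc{#1}\end{center}}
\newcommand{\step}[1]{\medskip\noindent\emph{\textbf{\boldmath #1}}\par\nopagebreak}
\newcommand{\stat}[2]{\medskip\noindent\textbf{#1.---} {\itshape #2}\par\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\ord}{ord}
\begin{document}
\title{\textbf{On the sets of poles of topological zeta functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize\emph{\textbf{Abstract.---} Lemahieu, Segers and Veys showed
that every rational number in $[-(n-1)/2,0)$ is a pole of the local
topological zeta function of some polynomial in $n$ variables. For all
$n\geq4$ we determine which sets occur as the complete set of poles of such
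a function. They are the nonempty finite sets of rational numbers in this
interval, together with the pairs $\{-1,-(n-1)/2-1/i\}$, $i>1$. In
particular every rational number in the interval is the only pole of some
zeta function; this is false for $n=2$ and $n=3$. Positive residues can be
prescribed as well. Conversely, we prove that the sign of the residue is
forced at every pole strictly between $-(n-1)/2$ and $-(n-1)/2+1/42$.}}

\sect{1. Introduction}

The topological zeta function is a singularity invariant due to Denef and
Loeser \cite{DL}. Let $f\in\C[x_1,\ldots,x_n]$ be nonzero with $f(0)=0$,
and choose an embedded resolution $h:X\to\mathbb{A}^n$ of $f^{-1}\{0\}$.
Write $\sum N_iE_i$ for the divisor of $f\circ h$ and $\sum(\nu_i-1)E_i$
for that of $h^*dx$, where $dx=dx_1\wedge\cdots\wedge dx_n$. Let
$E_I^\circ$ consist of the points that lie on $E_i$ precisely for $i\in I$.

\medskip\noindent\textbf{Definition.---} The \emph{local topological zeta
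function} of $f$ is
\[Z_f(s):=\sum_I\chi(E_I^\circ\cap h^{-1}\{0\})\prod_{i\in I}
\frac1{N_is+\nu_i}.\]

It depends only on the analytic germ of $f$, it vanishes at infinity, and
$Z_f(0)=1$. Its poles are the subject of the monodromy conjecture. They are
rational and at most $-c_0(f)$, where $c_0(f)$ is the log canonical
threshold.

Let $\mathcal P_n$ be the set of all poles that occur in dimension
$n\geq2$. Segers and Veys \cite{SV} found for $n=2,3$ that its elements
below $-(n-1)/2$ are the numbers $-(n-1)/2-1/i$ with $i>1$, and expected
the same for all $n$. Segers \cite{Se} obtained the lower bound $-n/2$.
Lemahieu, Segers and Veys \cite{LSV} checked that these numbers lie in
$\mathcal P_n$ for every $n$, and their main theorem is
\[[-(n-1)/2,0)\cap\Q\subset\mathcal P_n.\]
Their examples produce one chosen pole at a time, and the other poles are
not prescribed. We ask for all the poles at once, in a given dimension.
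So let $\mathcal S_n$ be the collection of the sets of poles of the
functions $Z_f$, with $f$ a polynomial in $n$ variables.

\stat{Theorem 1}{For $n\geq4$ the elements of $\mathcal S_n$ are exactly
the nonempty finite subsets of $[-(n-1)/2,0)\cap\Q$ and the pairs
$\{-1,-(n-1)/2-1/i\}$ with $i\in\mathbb Z_{>1}$.}

The main point is the existence part. It follows from the next result,
applied to the mean of the functions $\alpha/(s+\alpha)$, where $-\alpha$
runs through the given set.

\stat{Theorem 2}{Let $n\geq4$ and $Q(s)=\sum_iR_i/(s+\alpha_i)$, with
distinct rational $\alpha_i\in(0,(n-1)/2]$, nonzero rational $R_i$, and
$Q(0)=1$. Suppose that $R_i>0$ whenever $\alpha_i\neq1$; if $n\geq5$ we
need this only when moreover $\alpha_i\geq\lfloor n/2\rfloor-1$. Then
$Q=Z_f$ for some $f\in\C[x_1,\ldots,x_n]$.}

A condition on the signs cannot be avoided. Koll\'ar \cite{Ko1} showed that
no log canonical threshold in dimension $3$ lies in $(41/42,1)$, whereas
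poles in $(-1,-41/42)$ do exist \cite[(1.5)]{SV}. His gap reappears in the
residues.

\stat{Theorem 3}{Let $n\geq3$. Every pole of $Z_f$ in the open interval
$(-\frac{n-1}2,-\frac{n-1}2+\frac1{42})$ is simple. Its residue is positive
if $n\geq4$ and negative if $n=3$. The constant $1/42$ cannot be
increased.}

Theorems 1 and 2 fail for $n=2$ and $n=3$, see section 6.

We prove Theorem 2 in sections 2 and 3. As for L\^e--Yomdin singularities
(see \cite{AGGL}), we place singular points of the strict transform on one
exceptional variety. Each point creates one of the desired poles. The task
is to make the candidate pole of the exceptional variety itself cancel
exactly, without using extra variables. Section 4 refines the $p$-adic
divisibility method of \cite{Se} by computing a main term. It gives Theorem
3 and, as a by-product, the necessity part of Theorem 1, which agrees with
the expectation in \cite{SV}.

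\smallskip
It is convenient to work with
\[W_f(s):=\frac{(s+1)Z_f(s)-1}{s},\qquad\text{so that}\qquad
Z_f=\frac{1+sW_f}{s+1}.\]
Away from $-1$ the two functions have the same poles, with the same orders.
At a simple pole $-\alpha\neq-1$ the residue of $W_f$ is
$(\alpha-1)/\alpha$ times that of $Z_f$.

We also use the zeta function of a function and a differential form,
defined by the same formula with the form in place of $dx$. For any proper
birational $h:X\to\mathbb A^n$ with $X$ smooth, $Z_f$ is the integral over
$h^{-1}\{0\}$, with respect to $\chi$, of the local zeta functions of
$(f\circ h,h^*dx)$; see \cite{DL} and \cite[Section 1.3]{AGGL}. Variables
that appear in neither the function nor the form can be ignored.

\sect{2. The contribution of a quadratic point}

Let $N,\nu$ and $r\geq3$ be positive integers with $\kappa:=Nr/2-\nu>0$,
and put $\lambda:=Ns+\nu$. We define $\epsilon$, $c_r$ and
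$\gamma(r,\alpha)$ by Table 1.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
 & $\epsilon$ & $c_r$ & $\gamma(r,\alpha)$\\ \hline
$r$ even & $0$ & $1$ & $1+r/2-\alpha$\\
$r$ odd & $1$ & $1/2$ & $\alpha-(r-1)/2$\\ \hline
\end{tabular}\\[1ex]\emph{Table 1}
\end{center}
Let $b$ be a positive even integer and $\alpha:=(\nu+br/2)/(N+b)$. We also
allow $b=\infty$, which means $u^b=0$ and $\alpha=r/2$.

\stat{Lemma 1}{The local zeta function of $u^N(v_1^2+\cdots+v_r^2+u^b)$ and
$u^{\nu-1}du\wedge dv$ is
\[\frac1{\lambda(s+1)}+\frac s{s+1}\,\Delta,\qquad\text{where}\quad
\Delta=\frac1\kappa\left(\frac{\gamma(r,\alpha)}{s+\alpha}
-\frac{c_rN}{\lambda}\right).\]}

Much more general formulas are in \cite{AGGL}; here the resolution of
\cite[Section 2]{LSV} suffices. Let $b$ be finite, put $F_0=\{u=0\}$, and
blow up $b/2$ times in the singular point of the strict transform. This
gives a chain $F_0,\ldots,F_{b/2}$, in which $F_i$ has numerical data
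$(N+2i,\nu+ri)$. The last linear form is $\lambda':=(N+b)(s+\alpha)$.

The strict transform meets $F_{i-1}\cap F_i\cong\PP^{r-1}$ in a quadric
with Euler characteristic $r-\epsilon$. It meets
$F_{b/2}\setminus F_{b/2-1}\cong\C^r$ in a quadric with Euler
characteristic $2\epsilon$. The other strata above the origin have a free
$\C^*$-action. The sum over the chain telescopes, and the zeta function is
\[\frac{b}{2\lambda\lambda'}\Big(\epsilon+\frac{r-\epsilon}{s+1}\Big)
+\frac1{\lambda'}\Big(1-2\epsilon+\frac{2\epsilon}{s+1}\Big).\]
Hence $\Delta=((-1)^r-c_rb/\lambda)/\lambda'$. For $b=\infty$, blowing up
$\{v=0\}$ gives $\Delta=-c_r/(\lambda(s+r/2))$. In both cases the lemma is
the partial fraction decomposition.

\sect{3. Every nonempty finite subset of $[-(n-1)/2,0)\cap\Q$ belongs to
$\mathcal S_n$, $n\geq4$}

\step{Choice of the quadratic points}
Let $Q$ be as in Theorem 2. Then
\[W:=\frac{(s+1)Q-1}{s}=\sum_{\alpha_i\neq1}\frac{R_i'}{s+\alpha_i},
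\qquad R_i'=\frac{\alpha_i-1}{\alpha_i}R_i,\]
and we look for $f$ with $W_f=W$. If $W=0$ we take $f=x_1$. Otherwise Table
2 provides for each term an integer $r_i$ with $3\leq r_i\leq n-1$ and
$\alpha_i\leq r_i/2$, such that $\gamma(r_i,\alpha_i)$ has the sign of
$R_i'$. Indeed, our hypothesis gives $\alpha_i<\lfloor n/2\rfloor-1$ in the
first row and excludes $n=4$ in the last.
\begin{center}
\begin{tabular}{|l|c|}\hline
case & $r_i$\\ \hline
$R_i'<0$ & $2\lfloor n/2\rfloor-1$\\
$R_i'>0$, and $n$ is odd or $\alpha_i>(n-2)/2$ & $n-1$\\
$R_i'>0$, $n$ is even and $\alpha_i\leq(n-2)/2$ & $n-2$\\ \hline
\end{tabular}\\[1ex]\emph{Table 2}
\end{center}
So we have a finite list of triples $(r_i,\alpha_i,t_i)$, with
$t_i\in\Q_{>0}$, such that
\begin{equation}\label{list}
W=\sum_it_i\,\frac{\gamma(r_i,\alpha_i)}{s+\alpha_i}.
\end{equation}
We may assume that every sum $T_r:=\sum_{r_i=r}t_i$ is an integer, because
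we can add triples without changing (\ref{list}). First, for even $r$, add
$(r,1/2,t')$ and $(3,1/2,(r+1)t')$ with a suitable $t'$; their terms
cancel. Then, for odd $r$, add a suitable $(r,(r-1)/2,t')$; its term is
zero.

Put $t:=1+\sum t_ic_{r_i}$ and fix an integer $j>t$. Let $\nu$ be an even
integer which is sufficiently large and sufficiently divisible, and set
\[w:=\nu-2,\qquad N:=w\nu,\qquad
b_i:=\frac{\nu(w\alpha_i-1)}{r_i/2-\alpha_i},\qquad
\ell:=\sum_rT_r\Big(\frac{wr}2-1\Big).\]
Each $b_i$ is a positive even integer or $\infty$, and the number $\alpha$
of Lemma 1 for $(N,\nu,r_i,b_i)$ is $\alpha_i$. Notice that $\ell=O(w)$,
while $N$ and the finite $b_i$ grow like $w^2$.

Give each $a\in\{1,\ldots,\ell\}$ a rank $r(a)$, using the value $r$
exactly $T_r(wr/2-1)$ times. Consider the grid
\[\Gamma:=\{(a,\zeta)\in\C^2\mid a\in\{1,\ldots,\ell\},\ \zeta^\nu=1\}.\]
For each $a$, distribute the $\nu$ points $(a,\zeta)$ over the types $i$
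with $r_i=r(a)$, giving type $i$ to $\nu t_i/T_{r_i}$ of them. Then
\begin{equation}\label{count}
\text{the number of points of type $i$ is } t_i(Nr_i/2-\nu).
\end{equation}

\step{The polynomial}
Let $A(x):=\prod_{a=1}^\ell(x-a)$. We choose three more ingredients.
\begin{itemize}
\item $e_a(x)$ has degree less than $2\ell$. It is $1$ modulo $(x-a)^2$ and
$0$ modulo $(x-a')^2$ for the other roots $a'$ of $A$.
\item $S_a(u,z)$ has degree less than $\nu$ in $z$, and
$S_a(u,\zeta)=u^{b_i}$ if $(a,\zeta)$ has type $i$.
\item $P(x)$ has degree $N-2\ell-1$ and exactly $d:=Nt/j-\ell+1$ distinct
roots, and $|P(a)|>1$ for $a=1,\ldots,\ell$. It exists because $t<j$ gives
$1\leq d\leq N-2\ell-1$.
\end{itemize}
With $y=(y_1,\ldots,y_{n-3})$ we put
\begin{align*}
g(u,x,z,y):={}&A(x)^2\big(z^{j+1}+P(x)\big)+y_1(z^\nu-1)\\
&+\sum_{a=1}^\ell e_a(x)\Big(S_a(u,z)+\sum_{k=2}^{r(a)-2}y_k^2\Big),\\
f(X_0,X_1,X_2,y):={}&X_0^N\,g(X_0,\,X_1/X_0,\,X_2/X_0^w,\,y).
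\end{align*}
Since $2\ell+(j+1)w<N$ and $b_i\geq2\ell$, this $f$ is a polynomial in $n$
variables. Give $X_0,X_1,X_2$ the weights $1,1,w$, and give $y$ weight $0$.
All monomials of $f$ have weight at least $N$. All of them except
$y_1X_2^\nu$ have degree less than $\nu$ in $X_2$.

\step{A partial resolution for $f$}
Blow up $\{X_0=X_1=0\}$, which creates $E_0$. For $i=1,\ldots,w$, blow up
the intersection of $E_{i-1}$ with the strict transform of $\{X_2=0\}$,
which creates $E_i$. The order along $E_i$ is given by the weights
$(1,1,i)$, so we obtain the following chain with its numerical data:
\[E_0(0,2)\ \text{---}\ E_1(\nu,3)\ \text{---}\ \cdots\ \text{---}\
E_i(i\nu,i+2)\ \text{---}\ \cdots\ \text{---}\ E_w(N,\nu).\]
The fibre above the origin is $(E_1\cup\cdots\cup E_w)\cap\{y=0\}$.

Near $E_0\cup\cdots\cup E_{w-1}$, the function $f/X_2^\nu-y_1$ is regular
and vanishes on these divisors. So we have normal crossings there, and this
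part of the fibre lies on the strict transform. It consists of
$\C^*$-bundles and one $\PP^1$ in each $E_{i-1}\cap E_i$, $1\leq i\leq w$.
With $\lambda_i=i\nu s+i+2$ and $\lambda=\lambda_w=Ns+\nu$, it contributes
\begin{equation}\label{chain}
\frac2{s+1}\sum_{i=1}^w\frac1{\lambda_{i-1}\lambda_i}
=\frac w{\lambda(s+1)}.
\end{equation}

The rest of the fibre is $\Sigma=\PP(1,1,w)\setminus\{(0:0:1)\}$, and
$\chi(\Sigma)=2$. In the chart $X_0=u$, $X_1=ux$, $X_2=u^wz$ we have
$f=u^Ng$, and the Jacobian is $u^{\nu-1}$. The polynomial $A^2(z^{j+1}+P)$
has weighted degree $N-1$ and contains $x^{N-1}$. So the strict transform
meets $\Sigma$ in the zero set of this polynomial together with the line
$X_0=0$. Projecting to the $x$-line, we see that the complement in $\Sigma$
has Euler characteristic
\[(1-\ell-d)(-j)=Nt.\]

At the points of $\Sigma\setminus\Gamma$ the strict transform is smooth and
transversal to $E_w$. Where $X_2^\nu\neq X_0^N$, use the derivative with
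respect to $y_1$. Where $z^\nu=1$ and $A\neq0$, use the derivative with
respect to $z$. Only $(0:1:0)$ remains, and there the equation restricted
to $\Sigma$ is $X_0$ times a unit.

Finally, near a point $(a,\zeta)\in\Gamma$ of type $i$ we have
\[g=(x-a)^2U+(z^\nu-1)(y_1+V)+\sum_{k=2}^{r_i-2}y_k^2+u^{b_i},\]
where $U$ is a unit, and $V$ vanishes at the point and does not involve
$y_1$. Take $(x-a)\sqrt U$, $z^\nu-1$ and $y_1+V$ as coordinates in place
of $x,z,y_1$. Then $g$ is $u^{b_i}$ plus a quadratic form of rank $r_i$,
and Lemma 1 applies.

\step{The zeta function of $f$}
Adding these contributions to (\ref{chain}) gives
\[Z_f=\frac{Nt}\lambda+\frac{w+2-Nt}{\lambda(s+1)}
+\frac s{s+1}\sum_{p\in\Gamma}\Delta_p .\]
Since $w+2=\nu$, we conclude from (\ref{count}) and (\ref{list}) that
\[W_f=\frac{N(t-1)}\lambda+\sum_it_i\left(
\frac{\gamma(r_i,\alpha_i)}{s+\alpha_i}-\frac{c_{r_i}N}\lambda\right)=W.\]
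This proves Theorem 2.

\sect{4. The poles near $-(n-1)/2$ come from polar curves}

We say that a germ \emph{admits the weight} $\omega$ if, in suitable
analytic coordinates, there are positive rational weights $w_1,\ldots,w_n$
with sum $\omega$ for which all its monomials have weight at least $1$.
From now on $m:=n-1\geq2$.

\stat{Proposition}{Suppose that $f$ admits a weight $\omega\leq m/2$, and
put $a:=\max\{\omega,m/2-1/6\}$. If $-\alpha<-a$ is a pole of $W_f$, then
$\alpha\leq m/2$, the pole is simple, and its residue is positive.}

\step{Exponential sums}
After truncating the coordinate change, $f$ is a polynomial that satisfies
the weight condition in the given coordinates. Specialising the
coefficients of $f$ and of a resolution at a general algebraic point does
not change $Z_f$. So we may assume that all data below are defined over a
number field.

Let $K$ be a finite unramified extension of its completion at a prime of
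sufficiently large residue characteristic $p$. Let $R$ be the valuation
ring, $\pp=\pi R$ its maximal ideal and $q=\#R/\pp$. We take $q$ to be a
square. Let $\psi$ be an additive character that is trivial on $R$ but not
on $\pp^{-1}$, and let $\eta$ be the quadratic character of $R^\times$.
For $\tau\geq1$ define
\[\mathcal E_\tau:=\text{the mean over $\xi\in R^\times$ of }
\int_{\pp^n}\psi(\xi\pi^{-\tau}f(x))\,|dx|.\]
If $\mu_\tau$ is the volume of $\{x\in\pp^n\mid\ord f(x)\geq\tau\}$, then
$(q-1)\mathcal E_\tau=q\mu_\tau-\mu_{\tau-1}$. In terms of Igusa's zeta
function $Z_K(T)=\int_{\pp^n}T^{\ord f}|dx|$ this says
\begin{equation}\label{igusa}
(q-1)\sum_{\tau\geq1}\mathcal E_\tau T^\tau
=\frac{q-T}{1-T}\big(q^{-n}-TZ_K(T)\big)-q^{1-n}.
\end{equation}
We call a term of $\mathcal E_\tau$ \emph{negligible} if its $p$-adic
valuation, normalised to be $1$ on $q$, is at least $-a\tau-O(1)$. All
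implied constants are uniform, so any finite sum of negligible terms is
negligible.

Put $\rho(x):=\min_j\ord(x_j)/w_j$. The box $\rho\geq\tau$ contributes its
volume $q^{-\omega\tau+O(1)}$, which is negligible. We divide the rest
according to the value $\rho<\tau$ and the first index $i$ attaining the
minimum. Fix also $x_i=u$. The other coordinates are then
$x_j=\pi^{c_j}z_j$, with $z\in R^m$ and $c_j=\rho w_j+O(1)$. We have
$f=\pi^{\lceil\rho\rceil}F(z)$ with $F\in R[z]$. Let $\phi(u)$ be the
integral over this fibre, averaged over $\xi$.

The function $\phi$ is invariant under multiplication of $u$ by $1+\pp$.
To see this, take an embedded resolution of $x_1\cdots x_nf$. It has good
reduction, and $p$ divides none of its nonzero multiplicities. On each
residue polydisc above $\pp^n$, the functions $f$, $x_j$ and the Jacobian
are monomials times units. We can arrange that $x_i$ is a constant times a
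nontrivial monomial. Multiplying one variable of this monomial by a
suitable element of $1+\pp$ multiplies $x_i$ by any given element of
$1+\pp$. It preserves the measure and the orders of $f$ and the $x_j$.
Hence $\phi(u)|du|$ is invariant, and so is the locally constant function
$\phi$.

\step{Stationary phase on a fibre}
Put $l:=\tau-\lceil\rho\rceil$ and $k:=\lceil l/3\rceil$. On a coset of
$(\pp^k)^m$, the polynomial $F$ agrees modulo $\pp^l$ with its Taylor
polynomial of degree $2$. Diagonalise the quadratic part over $R$. Let
$d_1,\ldots,d_m$ be the orders of the diagonal entries and let $d$ be their
sum. The integral of $\psi(\xi\pi^{-l}F)$ over the coset is a product of
Gauss integrals in one variable. It is either zero for all $\xi$, or equal
to
\[q^{-\sum_j\max\{k,(l-d_j)/2\}}\]
times a function $\pm\psi(c\xi)$ or $\pm\eta(\xi)\psi(c\xi)$. Up to sign,
the mean of such a function is $0$, $1$, $1/(q-1)$ or $\sqrt q/(q-1)$,
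which is a $p$-adic integer.

If $d\geq l-2k$, the sum in the exponent is at most $(m/2-1/6)l+O(1)$.

If $d<l-2k$, the integral is nonzero exactly when the Taylor polynomial has
a critical point in the coset. Since $d<k$, Hensel's lemma shows that this
happens exactly when $F$ has a critical point there, and that the latter is
unique. Let $H$ be the Hessian matrix of $f$ in the variables $x_j$,
$j\neq i$. In the original coordinates the coset gives
\begin{equation}\label{gauss}
q^{-(m\tau-\ord\det H)/2}\,\psi(\xi\pi^{-\tau}f)\,
\mathfrak g(\xi\pi^{-\tau}H/2),
\end{equation}
evaluated at the critical point. Here $\mathfrak g$ is Weil's index of a
quadratic form \cite{We}. It can be computed from any diagonalisation over
$K$. An entry $\pi^e\xi'$ with $\xi'\in R^\times$ gives a factor $1$ for
even $e$ and a factor $\eta(\xi')G/\sqrt q$ for odd $e$, where
$G=\pm\sqrt q$ is the quadratic Gauss sum.

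Let $\phi_0(u)$ be the sum of the terms (\ref{gauss}), averaged over $\xi$.

\step{Summation along the polar curve}
The critical points above lie on the curve given by $\det H\neq0$ and
$\partial f/\partial x_j=0$ for $j\neq i$. As $p$ is large, the points of
this curve in $\pp^n\setminus\{0\}$ are parametrised by the branches of its
closure at the origin, each with a parameter
$\theta\in\pp\setminus\{0\}$. Enlarging the number field beforehand, we may
assume the following on each branch.
\begin{itemize}
\item $x_i=\theta^e$, and every $x_j$ is zero or a unit times a power of
$\theta$.
\item $f$ is $\theta^B$ times the square of a unit; we write $B=\infty$ if
$f$ vanishes on the branch.
\item $H/2$ is equivalent over $K$ to the diagonal form with entries
$\theta^{h_1},\ldots,\theta^{h_m}$.
\end{itemize}
The exponents do not depend on $K$.

The mean of (\ref{gauss}) depends only on $\theta$ modulo $1+\pp$. So
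$\phi_0$ is also invariant under $1+\pp$. The integral of $\phi-\phi_0$ over
$\ord u=\rho w_i$ is therefore $q^{-\rho w_i-1}$ times a sum of values of
$\phi-\phi_0$. Its valuation is at least
$-\omega\rho-(m/2-1/6)(\tau-\rho)-O(1)$, so it is negligible.

It remains to integrate $\phi_0$. The first index attaining $\rho$ is
constant on a branch, and we keep the branches where it is $i$. For such a
branch put
\[\kappa:=\tfrac12\sum_jh_j-e,\qquad\rho_0:=e/w_i,\qquad
\delta:=2\kappa-(m-2\omega)\rho_0,\qquad B_0:=\rho_0+3\delta.\]
For $\ord\theta=t$ we have $\rho=\rho_0t$ and $d=\delta t+O(1)$. Since
$d\geq0$ for all $t$, we get $\delta\geq0$. Therefore
\begin{equation}\label{ineq}
\kappa\geq(\tfrac m2-\omega)\rho_0\geq0\qquad\text{and}\qquad
\tfrac m2B_0-\kappa=\omega\rho_0+3\delta(\tfrac m2-\tfrac16)\leq aB_0.
\end{equation}
When $d<l-2k$, the points with $\ord\theta=t$ contribute
\begin{equation}\label{term}
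(1-q^{-1})\,q^{\kappa t-m\tau/2}\,\Xi(t,\tau),
\end{equation}
where $\Xi$ is the mean over $\xi$ and $\theta$ of the last two factors of
(\ref{gauss}). The description of $\mathfrak g$ gives three cases.
\begin{itemize}
\item If $\tau\leq Bt$, then $\Xi\in\{0,1\}$. It depends only on the
parities of $t$ and $\tau$, and it is $1$ when both are even.
\item If $\tau=Bt+1$, then $(q-1)\Xi$ is $0$, $-1$ or $\sqrt q$. Which one
depends only on the parity of $t$.
\item If $\tau>Bt+1$, then $\Xi=0$.
\end{itemize}
The condition $d<l-2k$ has the form $\tau>B_0t+O(1)$. By (\ref{ineq}), the
terms (\ref{term}) with $\tau=B_0t+O(1)$ are negligible. So we may discard
the branches with $B\leq B_0$, and use the condition $\tau>B_0t$ for the
others.

Let $\mathcal E^0_\tau$ be the resulting sum of the terms (\ref{term}),
over all $i$, all remaining branches and all $t$. We have shown that
$\mathcal E_\tau-\mathcal E^0_\tau$ is negligible. The series
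\begin{equation}\label{diff}
(q-1)\sum_{\tau\geq1}(\mathcal E_\tau-\mathcal E^0_\tau)T^\tau
\end{equation}
thus converges $p$-adically when $T$ has valuation greater than $a$. It is
a rational function, so it has no pole at $T=q^\alpha$ for rational
$\alpha>a$.

\step{The limit $q\to1$}
We pass to the limit as in \cite{DL}. By Denef's formula \cite{De},
$q^nZ_K(T)$ is obtained from the definition of $Z_f$ by replacing each
Euler characteristic by the number of points of the reduced stratum over
$R/\pp$, and each $1/(N_is+\nu_i)$ by $(q-1)/(q^{\nu_i}T^{-N_i}-1)$.

Substitute $T=q^\alpha(1-(q-1)(s+\alpha))$ in (\ref{diff}) and expand in
powers of $s+\alpha$. Each coefficient is linear in these numbers of
points, with coefficients that are rational functions of a fixed root of
$q$, regular at $1$. Now let $K$ run through the unramified extensions of
degree $M!$, with $M\to\infty$, and fix a prime $p'\neq p$. That root of
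$q$ tends $p'$-adically to $1$. By Grothendieck's trace formula, the
numbers of points tend to the Euler characteristics.

In this limit (\ref{igusa}) becomes $-W_f(s)$. Put $\sigma:=s+m/2$. Summing
the geometric series over the cone $B_0t<\tau\leq Bt$ and over the line
$\tau=Bt+1$, we find that the contribution of a branch to
$(q-1)\sum\mathcal E^0_\tau T^\tau$ becomes
\begin{equation}\label{branch}
\frac{D_1(B-B_0)}{(B\sigma-\kappa)(B_0\sigma-\kappa)}
+\frac{D_2}{B\sigma-\kappa}.
\end{equation}
Here $D_1\geq1/4$ is the proportion of parity classes with $\Xi=1$, and
$|D_2|\leq1$. For $B=\infty$ one takes the limit of this expression. The
polar coefficients of (\ref{diff}) vanish for every $K$. So, at each point
$-\alpha<-a$, the function $-W_f$ has the same principal part as the sum of
the functions (\ref{branch}).

By (\ref{ineq}), the zero of $B_0\sigma-\kappa$ is not below $-a$. Hence a
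pole $-\alpha<-a$ comes from branches with $\alpha=m/2-\kappa/B\leq m/2$.
Then $\omega<m/2$, so $\kappa>0$ and the pole is simple. Moreover
$\kappa/B<1/6$. Each such branch adds
\[\frac{D_1}\kappa-\frac{D_2}B\ \geq\
\frac1\kappa\Big(\frac14-\frac16\Big)>0\]
to the residue of $W_f$. This proves the proposition.

\sect{5. The sign of the residues, and the other elements of $\mathcal S_n$}

Let $Y_g$ be the twisted zeta function defined like $Z_g$, but summing only
over those $I$ for which all $N_i$, $i\in I$, are even. In our notation,
\cite[Theorem 1.1]{ACLM} says that for a new variable $v$
\begin{equation}\label{square}
W_{g+v^2}(s)=\tfrac12(W_g-3Y_g)(s+\tfrac12),\qquad
Y_{g+v^2}(s)=-\tfrac12(W_g+Y_g)(s+\tfrac12).
\end{equation}
In particular, adding two squares replaces $W_g(s)$ by $W_g(s+1)$.

Let $g(x_1,x_2)$ be a reduced binomial, homogeneous of degree $d$ for
coprime positive weights $a_1,a_2$. Let $e\leq d$ be the lattice length of
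its Newton segment, and let $\epsilon_j\in\{0,1\}$ be the largest exponent
with $x_j^{\epsilon_j}\mid g$. Then \cite[Th\'eor\`eme 5.3]{DL} gives
\[Z_g=\frac1{ds+a_1+a_2}\Big(\frac{a_2}{\epsilon_1s+1}
+\frac{a_1}{\epsilon_2s+1}-\frac{es}{s+1}\Big).\]
It also gives $Y_g=0$ for odd $d$. For even $d$ one obtains $Y_g$ by
omitting the terms with $\epsilon_j=1$ and replacing the last term by $-e$.
Consequently
\begin{equation}\label{curve}
W_g=\frac{C}{ds+a_1+a_2},\quad Y_g=\frac{C'}{ds+a_1+a_2},\quad
C\leq a_1+a_2-e-d,\quad C'\geq-e.
\end{equation}

We also recall the following fact from \cite[\S16]{AGV}. A singular germ in
two variables is simple (of type $A$, $D$ or $E$), or is equivalent to
$x_1^2$ or $x_1^2x_2$, or has multiplicity at least $4$, or lies in
$(x_1,x_2^2)^3$ in suitable coordinates.

\step{The residues near $-(n-1)/2$}
The next lemma is the classical case analysis behind the number $41/42$.

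\stat{Lemma 2}{A germ $g$ in two variables with $c_0(g)<1/2$ admits a
weight at most $10/21$. A germ $g$ in three variables with $c_0(g)<1$
admits a weight at most $41/42$.}

We use that $c_0(g)$ is at least the threshold of any weighted initial form
of $g$, and that $c_0(g+v^2)=\min\{1,c_0(g)+1/2\}$; see
\cite[Section 8]{Ko2}.

In two variables only the last two cases of the list above are possible. If
the multiplicity is at least $4$, we may assume that $x_1^3$ divides the
quartic part, and we take the weights $(4/15,1/5)$. Otherwise the initial
form, a cubic form in $x_1$ and $x_2^2$, must be a cube. We may assume that
it is $x_1^3$, and we take $(1/3,1/7)$.

In three variables, multiplicity $2$ reduces to the previous case by the
splitting lemma. Otherwise the cubic part is zero, or defines a plane curve
with a singular point that is not a node. We can then write it as
$cx_1^2x_3$ plus a form in $x_1,x_2$, and we take $(3/8,1/3,1/4)$. This
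proves the lemma.

\smallskip
Now let $f$ have a pole in the interval of Theorem 3, so that $f$ is
singular. If its Hessian has corank at least $4$, apply the splitting
lemma, give four of the degenerate variables weight $1/3$, and give all
others weight $1/2$. So $f$ admits the weight $m/2-1/6$.

Otherwise $f=g(x_1,x_2,x_3)+x_4^2+\cdots+x_n^2$. If $c_0(g)=1$, then by
(\ref{square}) all poles of $W_f$ are at most $-m/2$, contrary to our
assumption. So $c_0(g)<1$, and $f$ admits a weight at most $m/2-1/42$.

In both cases the proposition shows that the pole is simple and that $W_f$
has a positive residue there. The residue of $Z_f$ then has the sign of
$\alpha-1$, as claimed.

For $g=x_1^3+x_2^7$ we have $W_g=-12/(21s+10)$ and $Y_g=0$. So for
$f=g+x_3^2+\cdots+x_n^2$, the function $W_f$ has a negative residue at
$-m/2+1/42$. This completes the proof of Theorem 3.

\step{Sets of poles that are not contained in $[-(n-1)/2,0)$}
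Let $n\geq4$ and suppose that $Z_f$ has a pole below $-m/2$. By the
proposition, $f$ does not admit the weight $m/2$. Consider the weights
$(1/3,1/3,1/3)$, $(1/4,1/4)$ and $(1/3,1/6)$, completed by weights $1/2$.
They show that $f=g(x_1,x_2)+x_3^2+\cdots+x_n^2$, where $g$ is simple or is
$x_1^2$ or $x_1^2x_2$. For these two monomials $W_g$ and $Y_g$ have no pole
other than $-1/2$, so (\ref{square}) excludes them.

A simple $g$ has a binomial normal form as in (\ref{curve}), with
$(a_1+a_2)/d=1/2+1/i$, where $i\geq2$ is the Coxeter number. In particular
$C\leq-e$. By (\ref{square}) we get $W_f=c/(s+\alpha)$ with
$\alpha=m/2+1/i$, where
\[c=\frac Cd<0\quad\text{for even }n,\qquad
c=\frac{C-3C'}{2d}\leq\frac ed\leq1\quad\text{for odd }n.\]
In both cases $c<\alpha-1$. So $W_f(-1)\neq1$, and the set of poles of
$Z_f$ is $\{-1,-\alpha\}$.

Every $i\geq2$ occurs, since $-m/2-1/i$ is a pole for
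$x_1^i+x_2^2+\cdots+x_n^2$ by \cite[Section 2]{LSV}. Finally, a set of poles
is never empty, because $Z_f(0)=1$ and $Z_f(\infty)=0$. Together with
Theorem 2 this proves Theorem 1.

\sect{6. Some remarks}

\noindent\textbf{(1)} The bound $n\geq4$ in Theorems 1 and 2 is optimal.
Let $n=3$ and $41/42<\alpha<1$. If $-\alpha$ were the only pole of $Z_f$,
it would be simple with negative residue by Theorem 3. This contradicts
$Z_f(0)=1$.

For $n=2$, the number $-c_0(f)$ is always a pole \cite{Ve}, and $c_0(f)$ is
at most any weight that $f$ admits. By Lemma 2, no number in
$(-1/2,-10/21)$ is the only pole of a zeta function.

\medskip\noindent\textbf{(2)} Theorem 1 describes the sets of poles
completely, but Theorems 2 and 3 do not determine all the functions $Z_f$
in a given dimension. We leave open which negative residues can occur at
$-\alpha$ for $\lfloor n/2\rfloor-1\leq\alpha\leq(n-1)/2-1/42$, and for
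$\alpha<1$ when $n=4$. We also do not prescribe multiple poles.

\medskip\noindent\textbf{(3)} The cancellation in section 3 uses Euler
characteristics in an essential way. The motivic zeta function always has a
pole at $-c_0(f)$ \cite[Theorem 3.5]{NX}, and our polynomials have
$c_0(f)\leq1/w$. For that zeta function the construction shows only that
the prescribed numbers are simultaneously among the poles.

\end{document}
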